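# Sub-Planckian Assisted Fibre Inflation in Perturbative LVS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assisted fibre inflation shares a field displacement of 5–6 $M_p$ among several Kähler moduli, and the smallest individual shift obtained so far is $2.2\,M_p$. We show that the total displacement can itself be sub-Planckian. We use the same $h^{1,1}=3$ Calabi–Yau orientifold and the same scalar potential as the original proposal, with different values of the loop coefficients. The slope of the potential then factorizes exactly, giving a family of models whose range can be made arbitrarily small. Two benchmarks have total ranges $0.70\,M_p$ and $0.78\,M_p$, and the second reproduces the central ACT values of both the spectral index and its running. The coefficients have to be tuned. We prove that a short range requires cancellations in this potential, and that our family comes within a factor of six of the resulting bound.

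## 1 Introduction

The Kähler moduli of type IIB flux compactifications are natural inflaton candidates, because the no-scale structure leaves them flat at leading order. In the Large Volume Scenario (LVS) [1] the first corrections fix the overall volume and leave other directions light. Its perturbative version [2] does the same by balancing the $\alpha'^3$ correction [3] against a logarithmic loop effect, and needs no rigid divisor.

Fibre inflation [4] uses one of these light directions, the volume of a K3 fibre. The inflaton typically travels 5–8 $M_p$ [5], which in Swiss-cheese geometries conflicts with the Kähler cone [6]. The embedding in perturbative LVS [7] removes this obstruction, but the range stays large and some two-cycles approach the string scale.

Leontaris and Shukla [8] proposed sharing the displacement among $n$ fibre moduli, with $\Delta\phi_n=\Delta\phi/\sqrt n$. For $n=2$ they found $\Delta\phi\simeq5.32\,M_p$ and $\Delta\phi_n\simeq3.76\,M_p$. On the tetra-quadric, Bhattacharyya, Leontaris and Shukla [9] lowered the individual shifts to $2.2\,M_p$, with a total of $5.7\,M_p$. They left sub-Planckian individual shifts as a goal for future work. Under the $1/\sqrt n$ law this would take about thirty inflatons, and the invariant distance would not decrease. Strong dissipation can shorten that distance, at a possible cost in perturbative control [10].

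Any such model must also fit the data. Planck gives $P_s\simeq2.1\times10^{-9}$ and a running $\alpha_s\simeq-0.004\pm0.007$ [11]. The combination of Planck, ACT and DESI (P-ACT-LB) gives $n_s=0.9743\pm0.0034$ and $\alpha_s=0.0062\pm0.0052$ [12].

Here we reduce the invariant distance in cold slow-roll inflation, adding nothing to the potential of [8]. The results are the following.

- For every sufficiently small $\Delta$, the three-field potential admits a stable inflationary track of length $\Delta$ with the observed $P_s$ and $n_s$. All two-cycles grow as $\Delta\to0$.
- Two explicit models have $\Delta\phi=0.70\,M_p$ and $0.78\,M_p$. The individual shifts are therefore sub-Planckian in every canonical basis. In the basis of [8] they are $0.50\,M_p$ and $0.55\,M_p$.
- In any model with small range $\Delta$, the inflationary energy is suppressed by at least $\Delta^4$ relative to the separate terms that generate it. Our family attains this power.

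The mechanism is inflation near a degenerate critical point, which is well known [13, 14], as is the control of the running through Taylor coefficients [15]. In perturbative LVS it has been applied to the overall volume [16]. The closest use for a fibre modulus is [17], where a winding correction produces a near-inflection point below a trans-Planckian plateau. What is new here is that the fibre potential can hold both the flat region and the final vacuum within one Planck distance, in closed form.

Section 2 fixes the setup. Section 3 constructs the short tracks, and Section 4 gives the benchmarks and discusses control and tuning. Section 5 concludes, and Appendix A contains the existence proof for the full potential. All numbers come from evaluating the displayed formulas, with $M_p=1$.

## 2 Preliminaries

### 2.1 The scalar potential

The threefold of [7, 8] has three K3 fibrations, Euler number $-224$, volume $\mathcal V=2t_1t_2t_3$ and Kähler cone $t_i>0$. We take its potential from [8]:

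$$
\begin{aligned}
V={}&V_L(\mathcal V)+\frac{\mathcal C_3}{\mathcal V^4}(t_1+t_2+t_3)\\
&-\frac{\mathcal C_2}{\mathcal V^3}\left[\sum_{i=1}^3\frac{\mathcal C_{w_i}}{t_i}+\frac{\mathcal C_{w_4}}{2(t_1+t_2)}+\frac{\mathcal C_{w_5}}{2(t_2+t_3)}+\frac{\mathcal C_{w_6}}{2(t_3+t_1)}\right].
\end{aligned}\tag{2.1}
$$

The second line is the winding loop correction [18], with $\mathcal C_2=g_s|W_0|^2/2$. The term with $\mathcal C_3=6|\lambda|\sqrt{g_s}\,|W_0|^4$ is the $F^4$ correction [19] for $\lambda<0$. In the notation of [8] we have set $K_{cs}=\sigma_0=0$. The leading piece is

$$
V_L=\frac{\mathcal C_{\rm up}}{\mathcal V^p}-\frac{E(\ln\mathcal V-L)}{\mathcal V^3},\qquad
E=\frac{21\zeta(2)}{\pi^3}\,\eta_0\sqrt{g_s}\,\mathcal C_2,\qquad
L=4+\frac{\zeta(3)}{2\zeta(2)\eta_0g_s^2},\tag{2.2}
$$

where $p<3$ labels the uplift. As in [7–9], the complex-structure dependent quantities $\mathcal C_{w_i}$, $\eta_0$ and $W_0$ are treated as free parameters, the uplift depends only on $\mathcal V$, and the axions are spectators.

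### 2.2 Canonical fields

Choose a reference volume $\mathcal V_0=2t_0^3$ and write

$$
t_i=t_0e^{w/3}u_i,\qquad u_1=x^{-2/3},\qquad u_{2,3}=x^{1/3}e^{\pm\psi},\qquad x=e^{\sqrt3\phi}.\tag{2.3}
$$

The tree-level metric $\frac12\sum_i(d\ln\tau_i)^2$, with $\tau_i=\mathcal V/t_i$, becomes

$$
ds^2=\tfrac23dw^2+d\phi^2+d\psi^2 .\tag{2.4}
$$

The two assisting inflatons of [8] are $(\phi\mp\psi)/\sqrt2$. On the diagonal $\psi=0$ each of them moves by $\Delta\phi/\sqrt2$.

We keep the exchange symmetry $2\leftrightarrow3$ and parametrize the coefficients by

$$
\begin{gathered}
(\mathcal C_{w_1},\ \mathcal C_{w_{2,3}},\ \mathcal C_{w_{4,6}},\ \mathcal C_{w_5})=-\mathcal C\,(a,\ a',\ c,\ 4b-8a'),\\
\Lambda=\frac{\mathcal C\,\mathcal C_2}{\mathcal V_0^3t_0},\qquad \Lambda f=\frac{\mathcal C_3t_0}{\mathcal V_0^4},
\end{gathered}\tag{2.5}
$$

with $\mathcal C>0$ a normalization. In terms of $Z=\cosh\psi$, the potential is exactly

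$$
\begin{aligned}
V&=V_L+\Lambda\left(e^{-10w/3}U_W+e^{-11w/3}U_F\right),\\
U_W&=a\,x^{2/3}+x^{-1/3}\left(2a'Z+\frac{b-2a'}{Z}\right)+\frac{c\,x^{2/3}(1+xZ)}{1+2xZ+x^2},\\
U_F&=f\left(x^{-2/3}+2x^{1/3}Z\right).
\end{aligned}\tag{2.6}
$$

On the diagonal, $U=U_W+U_F$ does not depend on $a'$:

$$
U(x)=f\,\frac{1+2x}{x^{2/3}}+a\,x^{2/3}+\frac{b}{x^{1/3}}+\frac{c\,x^{2/3}}{1+x}.\tag{2.7}
$$

Its slope is

$$
\partial_\phi U=\frac{h(x)}{\sqrt3\,x^{1/3}},\qquad
h(x)=2f\,\frac{x-1}{x^{1/3}}+c\,\frac{x(2-x)}{(1+x)^2}+2ax-b .\tag{2.8}
$$

### 2.3 Slow-roll observables

Let $\varphi$ be the canonical distance along the roll, and let $Q=-\partial_\varphi\ln V$. Our models have $Q^2<10^{-6}$ at horizon exit, so the leading slow-roll formulas reduce to

$$
P_s=\frac{V}{12\pi^2Q^2},\quad n_s-1=-2Q',\quad \alpha_s=-2QQ'',\quad r=8Q^2,\quad N=\int\frac{d\varphi}{Q}.\tag{2.9}
$$

For the required number of e-folds we use the estimate adopted in [8],

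$$
N\simeq57+\tfrac14\ln(rV_*)-\tfrac13\ln\big(10V_{\rm end}/m_{\rm inf}^{3/2}\big).\tag{2.10}
$$

At the next order, the correction to the spectrum [20] amounts to moving the pivot by about one e-fold. The inertia of the inflaton adds roughly $\frac13\ln(Q_{\rm end}/Q_*)$ e-folds. Our values of $N$ are thus accurate to a few e-folds. A small change of the slope absorbs this difference and has a negligible effect on the range.

## 3 Short Inflationary Tracks in Perturbative LVS

### 3.1 Stability of the diagonal

The exchange symmetry makes $\psi=0$ an exact solution of the field equations. From (2.6),

$$
x^{1/3}\partial_ZU=2fx^{2/3}+2a'+\frac{2a'-b}{Z^2}+\frac{c\,x^2(x^2-1)}{(1+2xZ+x^2)^2},\qquad
m_\psi^2=\Lambda\,\partial_ZU\big|_{Z=1}.\tag{3.1}
$$

We need two cases.

**(i)** Let $c>0$ and $b>c/27$, and take $a'=b/2$. The last term of $x^{1/3}\partial_ZU$ is non-negative for $x\ge1$. For $x<1$ it is at least $-c\,x^2(1-x)/(1+x)^3\ge-c/27$. Hence $x^{1/3}\partial_ZU\ge b-c/27>0$ everywhere.

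**(ii)** Let $b,c<0$, and take $a'=0$. For $x\le1$ every term is non-negative and $-b/Z^2$ is positive.

In both cases $\psi=0$ is the unique minimum at fixed $x$. This holds at any volume, because the winding and $F^4$ contributions are separately non-negative.

### 3.2 An exact family with any range

First freeze the volume and set $f=0$. We look for an inflection point at $x_0$ and a minimum at $x_m=e^{\sqrt3\Delta}x_0$. Given $\Delta\ge0$, define $x_0$ by

$$
\frac{2}{1+x_0}+\frac1{1+x_m}=\frac43 .\tag{3.2}
$$

The left side decreases monotonically with $x_0$, so there is a unique solution. It satisfies $\frac12<x_0\le\frac54\le x_m$. Choose

$$
a=1,\qquad b=2x_0^2x_m,\qquad c=\tfrac23(1+x_0)^2(1+x_m).\tag{3.3}
$$

Then

$$
\boxed{\,h(x)=\frac{2(x-x_0)^2(x-x_m)}{(1+x)^2}\,}\tag{3.4}
$$

To prove this, multiply both sides by $(1+x)^2$. Each becomes a cubic with leading coefficient 2. Both cubics equal $-b$ at $x=0$ and $-3c$ at $x=-1$. Their derivatives at $x=-1$ are $4c$ and $3c\,[\,2/(1+x_0)+1/(1+x_m)\,]$, which agree by (3.2). The cubics therefore coincide.

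Thus $U$ falls monotonically through a flat point at $x_0$ to a minimum at canonical distance $\Delta$. Since $b/c>3\cdot(\frac13)^2\cdot\frac59=\frac5{27}$, case (i) applies. The point $x_m$ is then the global minimum on the constant-volume slice of the Kähler cone.

For example, $(a,b,c)=(1,4,8)$ gives $x_0=1$, $x_m=2$ and $\Delta=\ln2/\sqrt3=0.40$. As $\Delta\to0$ both points tend to $5/4$, and integrating (3.4) gives

$$
\Delta U\equiv U(x_0)-U(x_m)=\frac8{81}\left(\frac54\right)^{8/3}\Delta^4\,[1+O(\Delta)].\tag{3.5}
$$

### 3.3 Including the $F^4$ term

If the flat point is the isotropic point $t_1=t_2=t_3$, the $F^4$ term can be kept exactly. For $0\le\rho<1$ take

$$
(f,a,b,c)=(\rho,\ 1-\rho,\ 4-2\rho,\ 8).\tag{3.6}
$$

With $y=x^{1/3}$, the part of $h$ proportional to $\rho$ is $2\rho(x-1)(1-y)/y$. Adding it to (3.4) with $x_0=1$ and $x_m=2$ gives

$$
h=2(x-1)^2\left[\frac{x-2}{(1+x)^2}-\frac{\rho}{y+y^2+y^3}\right].\tag{3.7}
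$$

The bracket has the sign of

$$
(1-\rho)y^6+y^5+y^4-2(1+\rho)y^3-2y^2-2y-\rho .\tag{3.8}
$$

By Descartes' rule this polynomial has exactly one positive root $y_m$. Case (i) again applies, so $y_m$ is the global minimum on the slice. Its distance from the flat point is $\sqrt3\ln y_m$.

The solution has a simple origin. The choice $a'=1-\rho$ gives

$$
U=\rho\sum_iu_i+(1-\rho)\sum_i\frac1{u_i}+4\sum_{i<j}\frac1{u_i+u_j},
$$

which is invariant under all permutations of the three fibrations. The isotropic point is then stationary by symmetry, as in modular inflation [21], and only its curvature is tuned. That choice leaves $\psi$ massless at $x=1$, so we use $a'=b/2$ instead.

### 3.4 Releasing the volume

With $q=3-p$, the leading potential reads

$$
V_L=\frac{E}{\mathcal V_0^3}e^{-3w}\left(Ae^{qw}-w-B\right),\qquad A=\frac{\mathcal C_{\rm up}\mathcal V_0^q}{E},\qquad B=\ln\mathcal V_0-L .\tag{3.9}
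$$

For $A=B=1/q$ it has a zero-energy minimum at $w=0$, with mass $m_{\mathcal V}^2=3qE/(2\mathcal V_0^3)$. The back-reaction of the inflaton is governed by

$$
\delta=\frac{\Lambda\mathcal V_0^3}{qE},\qquad S(x)=\frac{10U_W+11U_F}{3},\qquad S_0=S(x_0).\tag{3.10}
$$

We fix $A$ and $B$, and hence $\mathcal C_{\rm up}$ and $\eta_0g_s^2$, by two requirements. The volume should sit at $w=0$ when $x=x_0$, which gives $(q-3)A+3B-1=q\delta S_0$. The vacuum energy should vanish, up to a negligible cosmological constant. To first order in $\delta$,

$$
A=\frac1q+\delta\,[S_0-3U(x_m)],\qquad B=A+q\delta\,U(x_m).\tag{3.11}
$$

The $w$-dependent part of $V/\Lambda$ is then $w^2/(2\delta)-w(S-S_0)+\dots$. Minimizing over $w$ gives

$$
w=\delta(S-S_0)+O(\delta^2),\qquad
\frac{V_{\rm eff}}{\Lambda}=U-\frac\delta2(S-S_0)^2+\text{const}+O(\delta^2).\tag{3.12}
$$

Appendix A shows that the structure (3.4) survives in the full potential whenever $f$ and $\delta$ lie below thresholds that do not depend on $\Delta\in(0,1]$. The length of the track is then $\Delta\,[1+O(\delta^2)]$.

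### 3.5 Observables and the limit of vanishing range

A small shift $b\to b+b_1$ with $b_1>0$ tilts the flat point. Near it,

$$
Q=Q_0+Q_2\varphi^2+\dots,\qquad Q_0=\frac{b_1}{\sqrt3\,x_0^{1/3}\Delta U}.\tag{3.13}
$$

Put $\omega^2=Q_0Q_2$. At $N$ e-folds before the end, the slow-roll solution is $Q_2\varphi=\omega\cot\omega N$. Equation (2.9) then gives the standard inflection-point results [13]:

$$
n_s=1-4\omega\cot\omega N,\qquad \alpha_s=-4\omega^2-\tfrac14(1-n_s)^2,\qquad Q_*=\frac{|\alpha_s|}{4Q_2}.\tag{3.14}
$$

A suitable $b_1$ produces any $n_s>1-4/N$, which includes the Planck and ACT values.

Now let $\Delta\to0$ at fixed $N$ and $n_s$. Equation (3.4) gives $Q_2\to12/\Delta^3$. Combining (2.9), (3.5) and (3.14), the amplitude requires

$$
\Lambda\simeq0.29\,P_s\,\alpha_s^2\,\Delta^2 .\tag{3.15}
$$

Hold $\mathcal C$, $W_0$, $\lambda$ and $\eta_0$ fixed, and increase the volume by lowering $g_s$, so that $g_s^2\propto1/\ln\mathcal V_0$ asymptotically. Then

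$$
\Lambda\propto g_s\mathcal V_0^{-10/3},\qquad f,\ \delta\propto g_s^{-1/2}\mathcal V_0^{-1/3}.\tag{3.16}
$$

The conditions of Appendix A therefore hold above some volume that does not depend on $\Delta$. Beyond that volume $\Lambda$ decreases continuously to zero, so the amplitude condition has a solution for every sufficiently small $\Delta$. Up to logarithms,

$$
\mathcal V_0\propto\Delta^{-3/5},\qquad t_i\propto\Delta^{-1/5}.\tag{3.17}
$$

Hence the values of $P_s$, $n_s$ and $N$ impose no lower bound on the range, and a shorter track comes with larger cycles and weaker coupling. If $N$ is instead taken from (2.10), it drops by about 2 for each factor of $e$ in $\Delta$, and the running slowly becomes more negative.

## 4 Benchmark Models

Both models use $p=2$, $g_s=0.2$ and $\lambda=-1.7\times10^{-4}$. The amplitude $P_s=2.1\times10^{-9}$ fixes $\Lambda$. Once $t_0$ is chosen, (2.5) gives $W_0$ and $\mathcal C$, while (3.11) gives $\mathcal C_{\rm up}$ and $\eta_0$.

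### 4.1 Class-I: inflation from the isotropic point

Take (3.6) with $\rho=627/1225$, $a'=b/2$ and $t_0=16$. The root of (3.8) is exactly $y_m=3/2$, so

$$
\Delta\phi=\sqrt3\ln\tfrac32=0.702,\qquad \Delta U=\frac{59}{1470},\qquad Q_2=\frac{3+4\rho}{2\sqrt3\,\Delta U}=36.3 .\tag{4.1}
$$

For $N=46$ and $n_s=0.9743$, equation (3.14) gives $\omega N=1.356$. It follows that

$$
b_1=1.66\times10^{-6},\qquad Q_*=2.51\times10^{-5},\qquad \alpha_s=-0.0036,\qquad \Lambda=3.90\times10^{-15}.\tag{4.2}
$$

The inflaton mass is $m_{\rm inf}^2=0.90\,\Lambda$, and (2.10) with $V_{\rm end}\simeq V_*$ returns $N\simeq46$, as assumed.

Here $\delta=5.4\times10^{-4}$. Both $U$ and $U_F$ are stationary at $x=1$, apart from the tilt. The volume term in (3.12) therefore starts at order $\delta\varphi^4$, and no retuning is needed.

The running agrees with Planck but lies $1.9\sigma$ below the P-ACT-LB value. The next model removes this tension.

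### 4.2 Class-II: central ACT values

The second derivative of (2.8) is

$$
h''=-\frac{4f(x+2)}{9x^{7/3}}+\frac{2c(4x-5)}{(1+x)^4}.\tag{4.3}
$$

At any $x_0\ne5/4$ we can therefore prescribe $h''$, $h'$ and $h$ by solving in turn for $c$, $a$ and $b$. This controls the running as well as the tilt. Take horizon exit at $x_0=(9/10)^3$, with $f=1$, $a'=0$, $t_0=8$ and

$$
c=-5.346,\qquad h'(x_0)=-1.49\times10^{-4},\qquad h(x_0)=1.37\times10^{-5}.\tag{4.4}
$$

These conditions give $a=-1.7225745$ and $b=-4.7707096$, together with $h''(x_0)=-0.04254$ and $h'''(x_0)=-3.366$. The field rolls towards smaller $x$, so case (ii) applies. With $x=x_0e^{-\sqrt3\varphi}$,

$$
-\partial_\varphi U=8.79\times10^{-6}+1.258\times10^{-4}\varphi-0.02179\,\varphi^2+0.750\,\varphi^3+\dots\tag{4.5}
$$

**The vacuum.** We have $h=-0.0054$ at $y=0.57$ and $h=+0.0050$ at $y=0.58$. The zero between them is at $y_m=0.575$, which gives

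$$
\Delta\phi=\sqrt3\ln\frac{0.9}{y_m}=0.78,\qquad\Delta U=0.01102 .\tag{4.6}
$$

No barrier lies in between. By (4.3), $h''>0$ exactly where

$$
\frac{(5-4x)\,x^{7/3}}{(x+2)(1+x)^4}>\frac{2f}{9|c|}.
$$

The left side vanishes at both ends of $(0,\frac54)$. Its derivative vanishes only where $10x^3-26x^2-55x+35=0$, and this cubic is monotonic on that interval. So $h$ is convex on a single subinterval and has at most one local minimum. By (4.5) that minimum lies at $\varphi\simeq0.016$, where $h\simeq1.3\times10^{-5}>0$. Hence $h>0$ on $(x_m,x_0]$.

**The volume.** Here $\delta=9.9\times10^{-4}$ and $S-S_0=0.1287\,\varphi+0.374\,\varphi^2+\dots$. Equation (3.12) adds to (4.5) the term

$$
\delta(S-S_0)\,\partial_\varphi S=1.64\times10^{-5}\varphi+1.4\times10^{-4}\varphi^2+\dots,
$$

which is positive along the track. It raises the total drop to $0.01108$ and moves the minimum by about $10^{-3}$. Therefore

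$$
Q=7.93\times10^{-4}+0.01284\,\varphi-1.954\,\varphi^2+67.7\,\varphi^3+\dots\tag{4.7}
$$

From (2.9) we obtain

$$
n_s=0.9743,\qquad\alpha_s=0.0062,\qquad\Lambda=1.41\times10^{-11}.\tag{4.8}
$$

**The e-folds.** In the variable $s=\varphi/Q(0)$, the cubic (4.7) factorizes as

$$
Q=Q(0)(1+ks)(1-ls+vs^2),\qquad k=0.0551,\quad l=0.0422,\quad v=7.74\times10^{-4}.
$$

Partial fractions give, with $D=\sqrt{4v-l^2}$,

$$
N=\frac{1}{k^2+kl+v}\left[k\ln\frac{k}{\sqrt v}+\frac{2v+kl}{D}\left(\frac\pi2+\arctan\frac lD\right)\right]\simeq48.5 .\tag{4.9}
$$

The omitted terms have relative size $\varphi/\Delta\phi$, which is a few per cent where the e-folds accumulate. With $m_{\rm inf}^2=0.34\,\Lambda$, the estimate (2.10) gives $N\simeq49$.

### 4.3 Stability and mass hierarchy

Table 1 compares the two models with the main benchmark of [8]. The microscopic parameters are rounded; the models are defined by the data in Sections 4.1 and 4.2.

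| | Class-I | Class-II | $\mathcal M_3'^{\,8/3}$ of [8] |
|---|---|---|---|
| total $\Delta\phi$ | **0.70** | **0.78** | 5.32 |
| individual shift | **0.50** | **0.55** | 3.76 |
| $n_s$ | 0.9743 | 0.9743 | 0.9763 |
| $\alpha_s$ | $-0.0036$ | $0.0062$ | $-0.0006$ |
| $r$ | $5\times10^{-9}$ | $5\times10^{-6}$ | $2.7\times10^{-3}$ |
| $\mathcal V$ | 8192 | 1024 | 1123 |
| change in $\ln\mathcal V$ | $3\times10^{-5}$ | $3\times10^{-4}$ | 0.11 |
| $t_i$ from exit to vacuum | 7.1 to 24 | 4.6 to 24 | 0.95 to 425 |
| $W_0$ | 5.92 | 8.08 | 5 |
| $\eta_0$ | 2.28 | 4.71 | 6 |
| $\mathcal C_{w_1}$ | $-0.00477$ | $0.0320$ | $0.001$ |
| $\mathcal C_{w_{2,3}}$ | $-0.0145$ | $0$ | $-0.0008$ |
| $\mathcal C_{w_{4,6}}$ | $-0.0782$ | $0.0994$ | $-0.1$ |
| $\mathcal C_{w_5}$ | $0$ | $0.355$ | $0.33$ |

*Table 1: Benchmark models. The uplift is $\mathcal C_{\rm up}=4.88\times10^{-4}$ in Class-I and $1.49\times10^{-2}$ in Class-II.*

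Table 2 lists the mass scales. We use the definitions of [8], namely $m_{3/2}=\sqrt{g_s/2}\,|W_0|/\mathcal V$, $M_s=g_s^{1/4}\sqrt{\pi/\mathcal V}$ and $M_{\rm KK}=M_s/\sqrt{t_i}$.

| | $H$ | $m_\psi/H$ | $m_{\mathcal V}/H$ | $m_{3/2}$ | $M_{\rm KK}$ | $M_s$ |
|---|---|---|---|---|---|---|
| I | $7.2\times10^{-9}$ | 17 | 460 | $2.3\times10^{-4}$ | 0.0027 to 0.0049 | 0.013 |
| II | $2.3\times10^{-7}$ | 44 | 640 | $2.5\times10^{-3}$ | 0.0075 to 0.017 | 0.037 |

*Table 2: Scales at horizon exit. The range of $M_{\rm KK}$ covers the whole track.*

The ordering $H<m_{3/2}<M_{\rm KK}<M_s$ holds from horizon exit to the vacuum. Both transverse modes are heavy and the track bends only at order $\delta$, which justifies the single-field formulas (2.9). The tadpole bound $2\pi g_s|W_0|^2<88$ of [8] is satisfied, with values 44 and 82.

The oscillations after inflation are also sub-Planckian, because the field cannot climb above its initial energy. In Class-I, $U$ at $y=7/4$ exceeds $U(x_0)$ by $6.9\times10^{-3}$. In Class-II, $U$ at $y=0.51$ exceeds $U(x_0)$ by $6.5\times10^{-4}$, of which the volume term removes $1.9\times10^{-4}$. These points lie at distances $0.97$ and $0.98$ from $x_0$.

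The Class-II vacuum is a local minimum. Since $\mathcal C_{w_1}>0$, the potential (2.1) decreases towards $t_1\to0$, as it does in the benchmarks of [8]. That region lies behind the inflationary hilltop.

### 4.4 The cost of a short track

In both models the inflationary energy is much smaller than the separate terms of (2.1). We now show that a short range forces this.

Freeze the volume and write $V=\text{const}+\sum_IV_I$, where each $V_I$ is a multiple of $t_i$, $1/t_i$ or $1/(t_i+t_j)$. No exchange symmetry is assumed. Suppose horizon exit lies at distance $\Delta$ from a zero-energy vacuum. Let $\epsilon_V$ be the usual slow-roll parameter at exit, and let $\eta_V$ be the lowest eigenvalue of the Hessian there divided by $V_*$. Then, for any shape of the trajectory,

$$
V_*\left[1-\tfrac23\Delta\sqrt{2\epsilon_V}+\tfrac16\Delta^2\eta_V\right]\le\frac{10}{81}\,\Delta^4\,e^{2\Delta/\sqrt3}\sum_I|V_I^*| .\tag{4.10}
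$$

To prove it, restrict $V$ to the straight segment $0\le s\le\Delta$ from exit to vacuum. Interpolate $V'$ with a double node at $0$ and a simple node at $\Delta$, and integrate. Since $V(\Delta)=V'(\Delta)=0$, there is a point $\bar s$ on the segment with

$$
V_*+\tfrac23\Delta V'(0)+\tfrac16\Delta^2V''(0)=\frac{\Delta^4}{72}V''''(\bar s).\tag{4.11}
$$

The left side of (4.11) is at least the left side of (4.10).

Along the segment, the slopes $\gamma_i=d\ln t_i/ds$ obey $\sum\gamma_i=0$ and $\sum\gamma_i^2=2$, so $|\gamma_i|\le2/\sqrt3$. Every $V_I$ is thus proportional to $e^{\mu s}\operatorname{sech}(\nu s+s_0)$ with $|\mu|+|\nu|\le2/\sqrt3$. With $T=\tanh z$, the first four derivatives of $\operatorname{sech}z$, divided by $\operatorname{sech}z$, are

$$
-T,\qquad 2T^2-1,\qquad 5T-6T^3,\qquad 5-28T^2+24T^4 .
$$

The first is bounded by 1 in absolute value, and all are bounded by 5. The Leibniz rule gives

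$$
|V_I''''|\le\tfrac{80}{9}|V_I|\le\tfrac{80}9\,e^{2\Delta/\sqrt3}\,|V_I^*| .
$$

Inserting this in (4.11) proves (4.10).

For small $\Delta$ the bound reads $V_*/\sum_I|V_I^*|\le\frac{10}{81}\Delta^4$ at leading order. The family (3.3) has only positive terms, with $U(x_0)\to\frac{15}2(\frac54)^{2/3}$. By (3.5) its ratio approaches $\frac5{243}\Delta^4$, which is one sixth of the bound.

## 5 Summary and Conclusions

The potential of assisted fibre inflation on the threefold with $\mathcal V=2t_1t_2t_3$ admits models with a sub-Planckian total range. The argument had three steps.

- **Step 1.** The slope along the symmetric track factorizes as in (3.4) and (3.7). This places a flat point at any chosen distance from the vacuum.
- **Step 2.** The structure survives the $F^4$ term and the motion of the volume. Matching the amplitude then drives the compactification to larger volume as the range shrinks.
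- **Step 3.** Explicit models have total ranges $0.70$ and $0.78$, compared with $5.32$ in [8] and $5.7$ in [9]. Their individual shifts meet the goal stated in [9], using only two inflatons.

The gain comes from cancellations between corrections rather than from the number of fields, and it has a price. The coefficient $b$ must be adjusted to about $10^{-7}$ in Class-I and $10^{-6}$ in Class-II, which the plateau models do not require. Inflation must begin near the flat point with small velocity. The tensor signal is unobservably small, so a detection of primordial B-modes would exclude these models.

Like [7–9], we have not derived the loop coefficients from explicit fluxes, and the tuning makes that question more pressing. Further loop corrections [22] would move the tuned values. By Appendix A they do not remove the short tracks, provided they are small and respect the exchange symmetry.

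## Appendix A: Short tracks in the full potential

Put $A=1/q+\delta\hat A$, $B=1/q+\delta\hat B$ and $w=\delta\hat w$. On the diagonal,

$$
\frac{\partial_wV}{\Lambda}=\hat w+\frac{(q-3)\hat A+3\hat B}{q}-S+O(\delta),\qquad
\frac V\Lambda=\frac{\hat A-\hat B}{q}+U+O(\delta).\tag{A.1}
$$

Both expressions are smooth at $\delta=0$. The equation $\partial_wV=0$ therefore determines $\hat w(x)$ smoothly on any compact interval of $x>0$. At $\delta=0$, the conditions $\hat w(x_0)=0$ and $V_{\rm eff}(x_m)=0$ form a non-singular linear system for $\hat A$ and $\hat B$, so they too can be solved smoothly. Hence

$$
h_{\rm eff}=3x^{4/3}\,\partial_xV_{\rm eff}/\Lambda
$$

is smooth in $x$ and in all parameters, and it equals $h$ at $\delta=0$.

Fix $\Delta\in[0,1]$, keep $c$ at its value in (3.3), and set $x_m=e^{\sqrt3\Delta}x_0$. We solve for $(b,a,x_0)$ the equations

$$
h_{\rm eff}[x_0]=h_{\rm eff}[x_0,x_0]=h_{\rm eff}[x_0,x_0,x_m]=0 .\tag{A.2}
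$$

The brackets denote divided differences, which stay smooth at $\Delta=0$.

At $f=\delta=0$, Section 3.2 provides a solution. Writing $x(2-x)/(1+x)^2=-1+4/(1+x)-3/(1+x)^2$, we find

$$
h[x_0,x_0,x_m]=\frac{c}{(1+x_0)^2(1+x_m)}\left[4-\frac6{1+x_0}-\frac3{1+x_m}\right].\tag{A.3}
$$

This does not involve $a$ or $b$, and its $x_0$-derivative is positive where it vanishes. The function $h[x_0,x_0]$ does not involve $b$ and has $a$-derivative 2. The function $h[x_0]$ has $b$-derivative $-1$. The Jacobian of (A.2) is therefore triangular and invertible for every $\Delta\in[0,1]$.

By the implicit function theorem and compactness of $[0,1]$, there are thresholds $f_0,\delta_0>0$, independent of $\Delta$, below which (A.2) has a solution within $O(f,\delta)$ of (3.3). Newton's interpolation formula then gives

$$
h_{\rm eff}(x)=(x-x_0)^2(x-x_m)\left[\frac{2}{(1+x)^2}+O(f,\delta)\right]\tag{A.4}
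$$

on a fixed interval containing all the tracks. After decreasing $f_0$ and $\delta_0$ if necessary, the bracket is positive and $b>c/27$ still holds.

For $\Delta>0$, the effective potential thus descends monotonically from an inflection point at $x_0$ to a zero-energy minimum at $x_m$. The full Hessian there is positive definite, since $\partial_w^2V>0$, its Schur complement $\partial_\phi^2V_{\rm eff}$ is positive, and $\psi$ decouples with $m_\psi^2>0$. By (2.4), the length of the track is

$$
\int d\phi\,\sqrt{1+\tfrac23(\partial_\phi w)^2}=\Delta\,[1+O(\delta^2)].
$$

The proof uses only the smoothness of the perturbation. It applies equally to any further smooth, exchange-symmetric correction whose coefficient is sufficiently small compared with $\Lambda$.

## References

[1] V. Balasubramanian, P. Berglund, J. Conlon, F. Quevedo, hep-th/0502058.

[2] I. Antoniadis, Y. Chen, G. K. Leontaris, arXiv:1803.08941; G. K. Leontaris, P. Shukla, arXiv:2203.03362.

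[3] K. Becker, M. Becker, M. Haack, J. Louis, hep-th/0204254.

[4] M. Cicoli, C. P. Burgess, F. Quevedo, arXiv:0808.0691.

[5] G. K. Leontaris, P. Shukla, *On Global Embedding of Assisted Fibre Inflation*, arXiv:2604.19250.

[6] M. Cicoli, D. Ciupke, C. Mayrhofer, P. Shukla, arXiv:1801.05434.

[7] S. Bera, D. Chakraborty, G. K. Leontaris, P. Shukla, arXiv:2406.01694.

[8] G. K. Leontaris, P. Shukla, *Assisted Fibre Inflation in Perturbative LVS*, arXiv:2506.22630.

[9] S. Bhattacharyya, G. K. Leontaris, P. Shukla, *Tetra-quadric CY Threefold and Assisted Fibre Inflation*, arXiv:2608.10082.

[10] D. Chakraborty, R. O. Ramos, *Warming up the Fibres*, arXiv:2505.04447.

[11] Planck Collaboration, arXiv:1807.06209 and arXiv:1807.06211.

[12] ACT Collaboration, arXiv:2503.14452 and arXiv:2503.14454.

[13] D. Baumann, A. Dymarsky, I. Klebanov, L. McAllister, arXiv:0706.0360; A. Linde, A. Westphal, arXiv:0712.1610.

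[14] S. Downes, B. Dutta, K. Sinha, arXiv:1106.2266.

[15] I. Ben-Dayan, R. Brustein, arXiv:0907.2384.

[16] I. Antoniadis, O. Lacombe, G. K. Leontaris, arXiv:2007.10362; S. Bera, D. Chakraborty, G. K. Leontaris, P. Shukla, arXiv:2405.06738.

[17] M. Cicoli, V. A. Diaz, F. G. Pedro, arXiv:1803.02837.

[18] M. Berg, M. Haack, E. Pajer, arXiv:0704.0737.

[19] D. Ciupke, J. Louis, A. Westphal, arXiv:1505.03092.

[20] E. D. Stewart, D. H. Lyth, gr-qc/9302019.

[21] K. Kadota, E. D. Stewart, hep-ph/0304127.

[22] X. Gao, A. Hebecker, S. Schreyer, G. Venken, arXiv:2204.06009; X. Gao, Z. Li, C. Wang, arXiv:2608.00376.
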